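\documentclass[aps,pre,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\qe}{q_{EA}}
\newcommand{\de}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\prf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The long chain limit of Boltzmann pseudodynamics in the spherical $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann pseudodynamics is a Markov chain in which each configuration is drawn
from the Boltzmann measure at a fixed overlap $q$ with the preceding one. It has been
identified with slow glassy dynamics through a formal continuum limit and through
numerical integration. We compute its long chain limit in the pure spherical $p$-spin
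model, for all $p\ge3$ and $0<T\le T_d$, without an aging ansatz. The chain forgets
every fixed time and approaches a marginal state. We obtain its plateau, its energy and
its integrated effective temperature as explicit functions of $q$. The proof is
unconditional for steps below a size that does not depend on the number of spins. For
longer steps it holds under stated hypotheses of self-averaging, stability and absence of
oscillations. The Cugliandolo--Kurchan values are recovered if and only if $q=\qe$.
For $q>\qe$ the slow sector has the parameters of Langevin aging at a lower temperature,
between $T/2$ and $T$. For $(p-2)/(p-1)\le q<\qe$ the hypotheses cannot all hold.
\end{abstract}

\maketitle

\section{Introduction}

An aging glass equilibrates quickly inside a metastable state and changes state slowly.
Franz and Parisi \cite{FP13}, developing a construction sketched in \cite{KK07}, turned
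this picture into a dynamical rule: the next configuration is an equilibrium one at a
prescribed overlap with the present one. This Boltzmann pseudodynamics has been applied
to liquids \cite{FPU15}, and related chains are used to study connected solutions of
constraint satisfaction problems \cite{Barbier}.

The evidence that the rule describes aging was collected by Franz, Parisi,
Ricci-Tersenghi and Urbani \cite{FPRU}. Assuming that overlaps are self-averaging, they
derived closed equations for the chain in spherical spin glasses. Assuming also that a
continuum limit exists and that the multiplier of the overlap constraint vanishes, they
recovered the slow part of the Langevin equations. A numerical integration over a few
tens of steps, with the overlap fixed at the Edwards--Anderson value $\qe$, agreed with
the solution of Cugliandolo and Kurchan \cite{CK93}. This leaves open whether the chain
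converges, why it should select marginal states, and what happens at other overlaps.

Similar questions arise for real dynamics. Sellke \cite{Sellke} proved that Langevin
dynamics reaches the threshold energy in the limit $T\to0$. Recent asymptotic solutions
for synchronous Monte Carlo dynamics \cite{Kab} and for mixed models \cite{Lang} start
from an ansatz on the separation of time scales. We know of no proof of convergence for
the pseudodynamics in the glassy phase.

Here we give one for the pure $p$-spin model. It combines two inequalities. The decrease
of relative entropy makes the chain reversible at fixed time lags. A bound on the energy
that stable steps can produce then forces the plateau to be marginal. Marginality and
loss of memory are thus conclusions, and so is the vanishing of the multiplier at
$q=\qe$.

Several ingredients have precedents. Entropy production was used to bound violations of
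the fluctuation-dissipation theorem in \cite{CDK}. Our energy bound has the form of the
algorithmic threshold of \cite{Subag,AMS,HS}, but it is proved directly for the equations
of the chain, whose steps are implicit and of finite size. It uses a diagram space like
the tree expansions of iterative algorithms \cite{JP}, and a contraction in the spirit of
Bolthausen \cite{Bolt}. The selection of the plateau is a discrete counterpart of the
maximum property of mode-coupling theory \cite{Gotze}.

Section \ref{sec:chain} defines the chain, states the results and proves asymptotic
reversibility. Section \ref{sec:eq} derives the dynamical equations and Section
\ref{sec:bound} the energy bound. In Section \ref{sec:long} we take the long chain limit.
Section \ref{sec:short} verifies the hypotheses for short steps.

\section{The chain and its asymptotic behavior}\label{sec:chain}

We write $x\cdot y=N^{-1}\sum_ix_iy_i$ and $|x|^2=x\cdot x$. Configurations lie on the
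sphere $|S|=1$, and
\[
H(S)=(2N^{p-1})^{-1/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p},
\qquad \E\,H(S)H(S')=Nf(S\cdot S'),\qquad f(x)=\tfrac12x^p,
\]
with $p\ge3$ and independent standard Gaussian $J$. The configuration $S_0$ is uniform.
Given $S_{t-1}$, we draw $S_t$ with weight $e^{-\beta H}$ from the slice
$\{S:S\cdot S_{t-1}=q_t\}$. We allow an initial transient: $0<q_t<1$, and $q_t=q$ for
$t\ge t_0$. Put
\[
g=\beta^2f,\qquad h=\sqrt{g''},\qquad \varphi(x)=\frac1{1-x}-g'(x),\qquad
q_d=\frac{p-2}{p-1}\ge\frac12 .
\]
The function $h(x)(1-x)$ decreases strictly for $x\ge(p-2)/p$. The dynamical temperature
$T_d$ is the one at which it equals $1$ at $q_d$. We always take $T\le T_d$, which implies
$\beta>1$. Then $h(x)(1-x)=1$ has a unique root $\qe\in[q_d,1)$, and $\varphi$ increases
strictly on $[\qe,1)$. The fluctuation-dissipation ratio and the threshold energy of
\cite{CK93} are
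\[
X_{CK}=(p-2)\frac{1-\qe}{\qe},\qquad E_{th}=-\beta\,[f(1)-(1-X_{CK})f(\qe)] .
\]

\subsection{Clones and response functions}

From any configuration we can continue the chain several times, independently and with
the same $H$. This produces a tree of clones \cite{BBM}. Our first hypothesis is the
following.

\medskip\noindent{\bf (H1)} \emph{As $N\to\infty$, the overlaps in every finite tree
converge in probability to constants. Moreover, for every $n$ and $\epsilon>0$ there is
$c>0$, independent of $t$, with this property. With probability tending to one over
$(H,S_t)$, the overlaps on two branches of length $n$ grown from $S_t$ are within
$\epsilon$ of their limits, except with conditional probability at most $e^{-cN}$.}
\medskip

The limit $N\to\infty$ is always taken first. It may be taken along a subsequence, and we
pass to a further one so that the countably many bounded averages used below converge.
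The results do not depend on these choices.

Let $e_t=\lim\E H(S_t)/N$ and $C(t,s)=\lim S_t\cdot S_s$. For $t,t'\ge s$, let
$Y_s(t,t')$ be the limiting overlap of two branches that separate at $S_s$. For
$1\le s\le t$ define
\[
D(t,s)=Y_{s-1}(t,s),\qquad \Delta(t,s)=C(t,s)-D(t,s),\qquad d_t=D(t,t),\qquad \chi_t=1-d_t .
\]
We extend this to $s=0$ by $D(t,0)=0$. For $s\ge1$, $\beta\Delta(t,s)$ is the response to
a field applied at step $s$ \cite{FPRU}. The other two hypotheses are these.

\medskip\noindent{\bf (H2)} \emph{$d_t>\qe$ for all $t\ge1$. In particular
$\gamma_t:=\chi_th(d_t)<1$.}

\medskip\noindent{\bf (H3)}
\emph{$\lim_{n\to\infty}\limsup_{t\to\infty}|C(t+n+1,t)-C(t+n,t)|=0$.}
\medskip

The first half of (H1) is the clustering hypothesis of \cite{FPRU}, and the second half
makes it quantitative. (H2) says that each step samples a state with positive replicon
eigenvalue. (H3) excludes oscillations of period two in the slow part, and is a weak form
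of the continuum limit assumed in \cite{FP13,FPRU}.

\subsection{Results}

Let $\nu_t$ be the multiplier of the overlap constraint, defined in (\ref{eq:space})
below. For $q\ge q_d$, let $a$ be the largest root of
\begin{equation}\label{eq:plateau}
h(a)\,(1+q-2a)=1,
\end{equation}
and set
\[
\Gamma=1+q-2a,\qquad X=(p-2)\frac\Gamma a,\qquad \psi(y)=\frac1{1+q-2y}-2g'(y).
\]

\begin{theorem}\label{thm:main}
Let $p\ge3$, $0<T\le T_d$ and $q\ge q_d$, and assume {\rm(H1)--(H3)}. Then $q\ge\qe$, and
the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] For each $n$, $C(t,t-n)\to c_n$ and $\Delta(t,t-n)\to c_n-c_{n+2}\ge0$. The
$c_n$ tend to $a$, so the fast responses $c_n-c_{n+2}$ sum to $\Gamma$.
\item[(ii)] $d_t$ tends to the root $d\in[\qe,1)$ of $2\varphi(d)=(1-q)^{-1}+\psi(a)$, and
\[
\nu_t\to\nu=\tfrac12[\psi(q)-\psi(a)],\qquad
e_t\to e_\infty=-\beta\,[f(1)+f(q)-(2-X)f(a)] .
\]
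\item[(iii)] For each fixed $s$, $C(t,s)\to0$ and $\Delta(t,s)\to0$.
\item[(iv)] The slow response satisfies
\[
\lim_{n\to\infty}\lim_{t\to\infty}\sum_{s=1}^{t-n}[f(C(t,s))-f(D(t,s))]=Xf(a).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:short}
There is $\kappa_p>0$ such that {\rm(H1)--(H3)} hold whenever $0<T\le T_d$ and
$1-q_t\le\kappa_pT^2$ for all $t$. In this range $q>\qe$, and {\rm(i)--(iv)} hold
unconditionally.
\end{theorem}

Statements (i) and (iii) together are weak ergodicity breaking. To read (iv), suppose
that $\Delta(t,s)\simeq X(C)\,\partial_sC$ in the slow sector. The sum is then
$\int_0^aX(C)f'(C)\,\de C$. So $X$ is the average of the fluctuation-dissipation ratio
with weight $f'$, and it is the slope of the fluctuation-dissipation plot if that plot is
straight.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, if $q=\qe$ then $a=d=\qe$, $\nu=0$, $X=X_{CK}$
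and $e_\infty=E_{th}$. If $q>\qe$ then $\nu>0$ and $e_\infty<E_{th}$. In that case $a$,
$\beta\Gamma$ and $\beta X$ are the plateau, the fast susceptibility and the inverse
effective temperature of the Cugliandolo--Kurchan solution at inverse temperature
\[
\beta_L=\beta\,\frac{1+q-2a}{1-a}\in(\beta,2\beta).
\]
\end{corollary}

\subsection{Equilibrium measure and reversibility}

At constant $q$ the chain satisfies detailed balance with respect to
$P_{eq}(\de S)\propto e^{-\beta H(S)}Z(S)\,\de S$, where $Z(S)$ is the average of
$e^{-\beta H}$ over the slice around $S$ \cite{FPRU}. The chain need not approach this
measure on our time scales, but it does become reversible.

\begin{lemma}\label{lem:rev}
Under {\rm(H1)}, for fixed $k,l\ge0$ and $t\to\infty$,
\[
C(t-k,t+l)-Y_t(t+k,t+l)\to0,\qquad C(t-k,t-l)-C(t+k,t+l)\to0 .
\]
\end{lemma}

\prf Let $r_t$ be the density, with respect to $P_{eq}$, of the law of $S_t$ given $H$.
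Put $K_t=\E\log r_t(S_t)\ge0$. Each step has density at most $e^{2\beta\max|H|}$ with
respect to the step at $\beta=0$, which preserves the uniform measure. Hence $K_t=O(N)$
for fixed $t$.

Take $t\ge t_0+n$. Let $\mathbb P$ be the joint law of $H$, $S_t$, the backward path
$(S_{t-1},\dots,S_{t-n})$ and a forward branch of length $n$. Let $\mathbb P'$ be the law
in which the backward path is replaced by a second forward branch. By the Markov property
and detailed balance, $\de\mathbb P/\de\mathbb P'=r_{t-n}(S_{t-n})/r_t(S_t)$. The relative
entropy of $\mathbb P$ with respect to $\mathbb P'$ is therefore $K_{t-n}-K_t$. In
particular $k_t=\lim K_t/N$ is eventually nonincreasing, and $k_{t-n}-k_t\to0$.

Let $B$ be the event that $(H,S_t)$ is typical in the sense of (H1) and that some overlap
is more than $\epsilon$ away from its limit under $\mathbb P'$. Then
$\mathbb P'(B)\le e^{-cN}$, and the entropy inequality gives
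$\mathbb P(B)\le(K_{t-n}-K_t+\log2)/(cN)$. For large $t$ the limit of this bound is below
one. Under $\mathbb P$ the overlaps converge to constants, so these constants are within
$\epsilon$ of those of $\mathbb P'$.\eop

\section{Mean-field equations}\label{sec:eq}

We need the equations of \cite{FPRU} on a general tree, and we derive them in a form
suited to the sequel. Write $k\prec i$ if the node $k$ is a strict ancestor of $i$. Let
$i^-$ be the parent of $i$, and $i'$ a new child of $i^-$. Set
\[
m_i=\E[S_i\,|\,H,S_{i^-}],\qquad \xi_i=S_i-m_i,
\]
with $m_0=0$ at the root. A scalar product with $m_i$ is the conditional mean of an
overlap with $S_{i'}$. So, by (H1), all scalar products of these vectors have limits, and
from now on the dot denotes the limit. We have $\xi_i\cdot S_j=0$ unless $i\preceq j$.
Along the chain, $D(t,s)=m_t\cdot m_s$, $\Delta(t,s)=S_t\cdot\xi_s$ and
$|\xi_t|^2=\chi_t$.

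Let $i$ be a node at depth $t\ge1$, let $F_i=-\beta\nabla H(S_i)$, and let $j$ be any node
that is not a strict descendant of $i$. We compute $\lim\E F_i\cdot S_j$ in two ways.

First write $F_i=F_i^\top+\alpha S_i-\alpha'S_{i^-}$, with $F_i^\top$ tangent to the
slice. The slice is a sphere of dimension $N-2$ centered at $q_tS_{i^-}$. For $j\ne i$,
the divergence theorem on it gives
\[
\E F_i^\top\cdot S_j=\frac{N-2}{N(1-q_t^2)}\,\E(S_i-q_tS_{i^-})\cdot S_j ,
\]
while $F_i^\top\cdot S_i=0$. The coefficients $\alpha,\alpha'$ are bounded in $L^2$,
uniformly in $t$ and $N$, and the overlaps converge to constants. Define
$\mu_t=\lim\E\alpha+1/(1-q_t^2)$ and $\nu_t=\lim\E\alpha'+q_t/(1-q_t^2)$. These are
bounded in $t$, and
\begin{equation}\label{eq:space}
\lim\E F_i\cdot S_j=\mu_t\,S_i\cdot S_j-\nu_t\,S_{i^-}\cdot S_j-\delta_{ij}.
\end{equation}

Second, integrate by parts over the couplings. Each node $k\ne0$ contributes one term from
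its Boltzmann weight and one, carried by $k'$, from its normalization:
\begin{equation}\label{eq:gauss}
\lim\E F_i\cdot S_j=\sum_{k\ne0}\big[g'(S_i\cdot S_k)\,S_k\cdot S_j
-g'(S_i\cdot m_k)\,m_k\cdot S_j\big].
\end{equation}

Subtracting the case $j=i'$ from the case $j=i$ gives
$\mu_t\chi_t-1=\chi_t[g'(1)-g'(d_t)]$, that is $\mu_t=g'(1)+\varphi(d_t)$. In particular
$\chi_t$ is bounded away from zero. By homogeneity $F_i\cdot S_i=-p\beta H(S_i)/N$, so the
case $j=i$ gives two expressions for the energy:
\begin{equation}\label{eq:energy}
-\beta e_t=\sum_{s=1}^t[g(C(t,s))-g(D(t,s))]
=\frac1p\,[\varphi(d_t)+g'(1)-1-\nu_tq_t].
\end{equation}

For $j\ne i$ we move the term $k=i$ of (\ref{eq:gauss}) to the other side and obtain
\begin{equation}\label{eq:tree}
\frac{m_i\cdot S_j}{\chi_t}=\sum_{k\preceq j}g'(m_i\cdot m_k)\,\xi_k\cdot S_j+b_t\cdot S_j,
\qquad b_t=\sum_{s<t}\sigma(t,s)S_s .
\end{equation}
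Here the $S_s$ are the ancestors of $i$, and
\[
\sigma(t,s)=g'(C(t,s))-g'(D(t,s))+\nu_t\delta_{s,t-1}\quad(s\ge1),\qquad
\sigma(t,0)=\nu_1\delta_{t,1}.
\]
Choosing for $j$ the ancestor at depth $s$, or a clone at depth $s$, we find for $s\le t$
\begin{align}
\Delta(t,s)&=\chi_t\Big[\delta_{ts}+\sum_{u=s}^{t-1}\sigma(t,u)\Delta(u,s)\Big],
\label{eq:R}\\
D(t,s)&=\chi_t\Big[\sum_{u\le s}\Delta(s,u)\,g'(D(t,u))+b_t\cdot m_s\Big].\label{eq:D}
\end{align}
Choosing $j$ on a second branch, we find for $t,t'>s$
\begin{multline}\label{eq:Y}
\frac{Y_s(t,t')}{\chi_t}=\sum_{u\le s}\big[\Delta(t',u)g'(D(t,u))+\sigma(t,u)C(t',u)\big]\\
+\sum_{s<u\le t'}\Delta(t',u)g'(Y_s(t,u))+\sum_{s<u<t}\sigma(t,u)Y_s(u,t').
\end{multline}

\section{A bound on the energy}\label{sec:bound}

In this section we assume (H1) and (H2).

\subsection{Diagrammatic representation}

A diagram $\omega$ is a finite planar rooted tree in which every internal vertex has $p-1$
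children and every leaf carries a label in $(-1,\infty)$. Let $\cH$ be the $L^2$ space of
diagrams, with counting measure on shapes and Lebesgue measure on labels. Its scalar
product is also written with a dot.

For $x\in\cH$ define $\eta(x)\in\cH$ as follows. It vanishes on diagrams that consist of a
single leaf. On a diagram whose root carries the subdiagrams $\omega_1,\dots,\omega_{p-1}$
it equals $\sqrt{g'(1)}\,x(\omega_1)\cdots x(\omega_{p-1})$. Let $\theta(\omega)$ be the
largest label of $\omega$, and $P_\theta$ the restriction to diagrams with
$\theta(\omega)\le\theta$. Then
\[
\eta(x)\cdot\eta(y)=g'(x\cdot y),\qquad P_\theta\,\eta(x)=\eta(P_\theta x).
\]
We represent $\xi_t$ by $\sqrt{\chi_t}$ times the indicator of the single leaves with
label in $(t-1,t]$. These vectors are orthogonal to each other and to every $\eta(x)$.

\begin{lemma}\label{lem:rep}
There are vectors $m_t\in P_{t-1}\cH$ and $S_t=m_t+\xi_t$ that have the scalar products of
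the chain and satisfy $m_t=\chi_t[\eta(m_t)+b_t]$. For all $x\in\cH$ and $t,t'\ge s$,
\begin{equation}\label{eq:rep}
S_t\cdot\eta(x)=\sum_{u\le t}\Delta(t,u)\,g'(x\cdot m_u),\qquad
P_sS_t\cdot P_sS_{t'}=Y_s(t,t').
\end{equation}
\end{lemma}

\prf Start from $m_0=0$ and suppose that the vectors are built for $s<t$. Put
$n_u=\eta(m_u)+\xi_u/\chi_u$. Since $S_s=\chi_s(n_s+b_s)$, the vector $S_s$ is a linear
combination of $n_0,\dots,n_s$. Since $\xi_u\cdot n_v=\delta_{uv}$, the coefficients are
$\Delta(s,u)$. This gives the first identity in (\ref{eq:rep}) at the times $s<t$.

Let $\mathcal K$ be the set of $x\in P_{t-1}\cH$ with $|x|^2=d_t$, $x\cdot m_s=D(t,s)$ and
$x\cdot\xi_s=\Delta(t,s)$ for $s<t$. It is closed. It is nonempty because the Gram matrix
of the chain is positive semidefinite and $P_{t-1}\cH$ has infinite dimension. Define
$\mathcal Tx=\chi_t[\eta(x)+b_t]$. For $x\in\mathcal K$, equations (\ref{eq:R}) and
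(\ref{eq:D}) show that $\mathcal Tx$ has the prescribed products with $\xi_s$ and $m_s$,
and hence with $b_t$. Also
\[
\eta(x)\cdot\mathcal Tx=\chi_tg'(d_t)+\chi_t\sum_{u<t}(b_t\cdot\xi_u)\,g'(D(t,u))
=\sum_{u\le t}\Delta(t,u)g'(D(t,u)).
\]
So $|\mathcal Tx|^2=\chi_t[\eta(x)+b_t]\cdot\mathcal Tx=d_t$, by (\ref{eq:D}) at $s=t$.
Thus $\mathcal T$ maps $\mathcal K$ into itself. On $\mathcal K$,
\[
|\mathcal Tx-\mathcal Tx'|^2=2\chi_t^2[g'(d_t)-g'(x\cdot x')]\le\gamma_t^2|x-x'|^2 .
\]
By (H2) there is a fixed point, which we take as $m_t$.

For $t,t'>s$, apply $P_s$ to the equation for $m_t$ and multiply by $S_{t'}$. This shows
that $P_sS_t\cdot P_sS_{t'}$ solves (\ref{eq:Y}). That equation expresses
$Y-\chi_t\chi_{t'}g'(Y)$, with $Y=Y_s(t,t')$, through entries with smaller $t+t'$. Both
solutions satisfy $|Y|\le\sqrt{d_td_{t'}}$. On this range the expression is strictly
increasing, because $\gamma_t\gamma_{t'}<1$. So the two solutions coincide. If $t=s$ or
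$t'=s$, both sides are a value of $C$.\eop

\subsection{The inequality}

Let $x\in P_n\cH$ for some $n$, and suppose that its restriction to single leaves is a
combination of the $\xi_u$. Define
\[
\cE(x)=x\cdot\eta(x)+\sum_{u\ge1}\rho_u(x),\qquad
\rho_u(x)=g(x\cdot S_u)-g(x\cdot m_u)-g'(x\cdot m_u)\,x\cdot\xi_u .
\]
By (\ref{eq:energy}) and (\ref{eq:rep}), for $s<t$,
\begin{equation}\label{eq:Ex}
\cE(P_sS_t)=-\beta e_t-\sum_{u=s+1}^t\big[g(C(t,u))-g(D(t,u))-\Delta(t,u)g'(Y_s(t,u))\big].
\end{equation}
The function $Q(\theta)=|P_\theta x|^2$ is nondecreasing and absolutely continuous, and
$Q(-1)=0$. With $h_\omega=h(Q(\theta(\omega)))$, put
\[
\cA(y)=\int_0^yh=\frac2p\,y\,h(y),\qquad
\cD_u(x)=\int_{u-1<\theta(\omega)\le u}h_\omega
\Big[x(\omega)-\frac{\eta(x)(\omega)}{h_\omega}\Big]^2\de\omega .
\]
Where $h_\omega=0$, both $x$ and $\eta(x)$ vanish almost everywhere, and we set the
integrand to zero. Note that $\cD_u(x)$ depends only on $P_ux$.

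\begin{lemma}\label{lem:alg}
With $\bar\gamma_0=0$ and $\bar\gamma_u=\max(\gamma_u,6/7)<1$ for $u\ge1$,
\[
\cA(|x|^2)-\cE(x)\ \ge\ \frac12\sum_{u\ge0}(1-\bar\gamma_u)\,\cD_u(x)\ \ge\ 0 .
\]
\end{lemma}

\prf The squared norms of $x$ and $\eta(x)$ have densities $Q'$ and $h(Q)^2Q'$ in
$\theta$. Expanding the square gives $x\cdot\eta(x)=\cA(|x|^2)-\frac12\sum_u\cD_u$. It
remains to prove $\rho_u\le\bar\gamma_u\cD_u/2$ for $u\ge1$.

Fix $u$ and drop it from $d_u$ and $\chi_u$. Put $\delta=x\cdot m_u$, $r=x\cdot\xi_u$ and
$w=r^2/\chi$. We may assume $w>0$. Write $\theta=u-1+\tau$ with $0\le\tau\le1$, and
$Q_0=Q(u-1)$. The function $k(\tau)=\sqrt{g'''(Q(\theta))}$ is nondecreasing.

Single leaves contribute $w$ to $Q'$ and nothing to $\eta(x)$. By the triangle inequality
on the other diagrams, the density of $\cD_u$ is at least
\[
h(Q)\Big[w+\big(\sqrt{Q'}-\sqrt{Q'-w}\big)^2\Big]\ \ge\ h(Q)\Big[w+\frac{w^2}{4Q'}\Big].
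\]
Now use $\int_0^1h(Q)\,\de\tau=h(Q_0)+\int_0^1(1-\tau)h'(Q)Q'\,\de\tau$, the inequality of
arithmetic and geometric means, and $hh'=g'''/2$. This gives
\begin{align}
\frac{\cD_u}2&\ge\frac w2h(Q_0)+\int_0^1\Big[\frac w2(1-\tau)h'(Q)Q'
+\frac{w^2h(Q)}{8Q'}\Big]\de\tau\nonumber\\
&\ge\frac w2h(Q_0)+\frac{w^{3/2}}{2\sqrt2}\int_0^1\sqrt{1-\tau}\;k(\tau)\,\de\tau .
\label{eq:low}
\end{align}

On the other hand, Taylor's formula gives
\[
\rho_u=\frac{r^2}2g''(\delta)+\frac{r^3}2\int_0^1(1-\tau)^2g'''(\delta+\tau r)\,\de\tau .
\]
We have $\delta+\tau r=P_\theta x\cdot P_\theta S_u$ and $|P_\theta S_u|^2=d+\chi\tau$.
Since $g$ is a monomial, the Cauchy--Schwarz inequality yields
\[
|g''(\delta)|\le h(Q_0)h(d),\qquad
|g'''(\delta+\tau r)|\le k(\tau)\sqrt{g'''(d+\chi\tau)} .
\]
From $d\ge q_d$ we get $(p-2)\chi/d\le1$. Hence $\chi^3g'''(d)=\gamma_u^2(p-2)\chi/d\le1$,
and
\[
\chi^3g'''(d+\chi\tau)\le(1+\chi\tau/d)^{p-3}\le e^\tau\le(1-\tau)^{-1}.
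\]
Therefore
\[
\rho_u\le\gamma_u\frac w2h(Q_0)+\frac{w^{3/2}}2\int_0^1(1-\tau)^{3/2}k\,\de\tau
\le\gamma_u\frac w2h(Q_0)+\frac{3w^{3/2}}{10}\int_0^1\sqrt{1-\tau}\;k\,\de\tau .
\]
The last step is Chebyshev's integral inequality for the weight $\sqrt{1-\tau}$, under
which $1-\tau$ has mean $3/5$. Since $3\sqrt2/5<6/7$, comparison with (\ref{eq:low})
concludes the proof.\eop

As a first application take $x=m_t=P_{t-1}S_t$. Equations (\ref{eq:energy}) and
(\ref{eq:Ex}) give $p\,\cE(m_t)=d_t(1+\gamma_t^2)/\chi_t-\nu_tq_t$, while
$p\,\cA(d_t)=2d_t\gamma_t/\chi_t$. So the constraint is always attractive:
\begin{equation}\label{eq:nu}
\nu_tq_t\ge d_t(1-\gamma_t)^2/\chi_t>0 .
\end{equation}

\section{The long chain limit}\label{sec:long}

We now prove Theorem \ref{thm:main}. Take any sequence of times tending to infinity and
shift the origin of time to these points. Along a subsequence, $C$, $Y$, $D$, $\nu$ and
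$e$ converge to arrays indexed by all integers, which we denote by the same letters. They
satisfy (\ref{eq:R}), the second expression in (\ref{eq:energy}), $d_t\ge\qe$ and
$\nu_t\ge0$. We will show that $C$, $D$, $\nu$ and $e$ do not depend on the sequence.

\subsection{The fast relaxation}

By Lemma \ref{lem:rev}, for $k,l\ge0$,
\begin{equation}\label{eq:sym}
Y_s(s+k,s+l)=C(s-k,s+l),\qquad C(s-k,s-l)=C(s+k,s+l).
\end{equation}
The first relation gives the fluctuation-dissipation theorem of the chain,
\[
D(t,u)=C(t,u-2),\qquad \Delta(t,u)=C(t,u)-C(t,u-2).
\]
The second, applied around $s$ and around $s+1$, shows that $C$ is invariant under a shift
of both times by two. With $l=0$ it shows that $C$ at odd lags depends only on the lag. By
(\ref{eq:R}) at lag one, $\nu_t$ also has period two. We write $i\in\{0,1\}$ for the
parity of $t$.

Each $Y_s$ is positive semidefinite by (\ref{eq:rep}). Put $\epsilon_k=C(t,t+2k)$. Using
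(\ref{eq:sym}) for the two parities of $s$, the Hankel matrices $(\epsilon_{k+l})$ and
$(\epsilon_{k+l+1})$ are positive semidefinite. The sequence is bounded, so by Stieltjes'
theorem it is the moment sequence of a measure on $[0,1]$. It therefore decreases to a
limit $A_{ii}\ge0$. Similarly, for $c_n=\frac12[C(0,n)+C(1,n+1)]$ the matrix $(c_{k+l})$
is positive semidefinite. By Hamburger's theorem,
\begin{equation}\label{eq:mom}
c_n=\int_{[-1,1]}\lambda^n\,\pi(\de\lambda)
\end{equation}
for a probability measure $\pi$, and $\sum_n|c_n-c_{n+2}|\le2$. So the correlation at odd
lags has a limit $A_{01}=A_{10}$, and $\sum_{u\le t}|\Delta(t,u)|<\infty$.

Introduce the $2\times2$ matrices $A=(A_{ij})$,
$U=\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$ and $G=U-A$. The matrix $A$
is the limit of the Gram matrices of $(P_sS_t,P_sS_{t+1})$ as $s\to-\infty$. Hence $A$ and
$G$ are positive semidefinite. The sum of $\Delta(t,u)$ over the $u$ of parity $j$
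telescopes to $G_{ij}$. Summing (\ref{eq:R}) in the same way, which is allowed by absolute
convergence, shows that $G$ is invertible, with
\begin{equation}\label{eq:Ginv}
(G^{-1})_{ii}=\varphi(d_i)+g'(A_{ii}),\qquad
(G^{-1})_{ij}=-\nu_i-g'(q)+g'(A_{01})\quad(j\ne i).
\end{equation}

\subsection{Marginality}

Let $s\to-\infty$ in the right side of (\ref{eq:Ex}). The terms $g(C)-g(D)$ telescope to
$g(1)+g(q)-g(A_{ii})-g(A_{01})$. The overlap $Y_s(t,u)=C(2s-t,u)$ tends to $A_{ij}$,
uniformly over the $u\in(s,t]$ of parity $j$. So the terms $\Delta\,g'(Y_s)$ sum to
$\sum_jG_{ij}g'(A_{ij})$. We now insert (\ref{eq:energy}), eliminate $\varphi(d_i)$ and
$\nu_i$ by (\ref{eq:Ginv}), and use $pg(x)=xg'(x)$ and $G^{-1}U=1+G^{-1}A$. With Lemma
\ref{lem:alg} the result is
\begin{equation}\label{eq:key}
p\lim_{s\to-\infty}\cE(P_sS_t)=(G^{-1}A)_{ii}+(p-1)\sum_jG_{ij}\,g'(A_{ij})
\ \le\ p\,\cA(A_{ii}).
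\end{equation}

So far we have not used (H3). It enters only here, to give that all entries of $A$ have a
common value $\bar a\ge0$. The eigenvalues of $G$ are then $1-q$ and
$\bar\Gamma=1+q-2\bar a>0$. Inequality (\ref{eq:key}) becomes
\[
\bar a\,\big[1-\bar\Gamma h(\bar a)\big]^2/\bar\Gamma\le0 .
\]
Thus either $\bar a=0$ or $\bar a$ solves (\ref{eq:plateau}). In both cases (\ref{eq:key})
is an equality.

Equations (\ref{eq:Ginv}) reduce to
\begin{equation}\label{eq:dnu}
\varphi(d_i)+\nu_i+g'(q)=\frac1{1-q},\qquad \varphi(d_i)-\nu_i-g'(q)=\psi(\bar a).
\end{equation}
Since $\varphi$ is injective on $[\qe,1)$, the values $d_i=d$ and $\nu_i=\nu$ do not depend
on the parity. Put $\chi=1-d$. Equation (\ref{eq:R}) expresses $D-\chi^2g'(D)$, with
$D=C(t,u-2)$, through correlations at shorter lags. This function is strictly increasing
for $|D|\le d$. By induction on the lag, $C(t,t-n)=c_n$ for all $t$, and the $c_n$ are
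determined by $q$, $d$ and $\nu$. We have $c_0=1$, $c_1=q$, $c_2=d$, and for $n\ge1$
\begin{equation}\label{eq:rec}
\frac{\Delta_n}\chi=\sum_{k=1}^n\sigma_k\Delta_{n-k},\qquad \Delta_n=c_n-c_{n+2},\qquad
\sigma_k=g'(c_k)-g'(c_{k+2})+\nu\delta_{k1}.
\end{equation}

\subsection{Selection of the plateau}

Put $y_0=\min(q,\qe)\ge q_d$ and $R(y)=h(y)(1+q-2y)$. The function $R$ rises from zero to
a single maximum, located below $(p-2)/p<y_0$, and $R(y_0)\ge h(y_0)(1-y_0)\ge1$. So $R=1$
has exactly two roots, $a_-<y_0\le a$. The derivative $\psi'$ has the sign of $1-R^2$.
Hence $\psi(a_-)>\psi(0)>0$. On the other hand,
\[
g'(y_0)=\frac{y_0\,h(y_0)^2}{p-1}\ge\frac{y_0}{(p-1)(1-y_0)^2}\ge\frac{y_0}{1-y_0},
\qquad\text{so}\qquad \psi(y_0)\le\frac{1-2y_0}{1-y_0}\le0 .
\]

We need a sign property of (\ref{eq:rec}).
\begin{quote}
$(*)$ If $c_k\ge0$ for all $k\le n+1$, then $\Delta_k\ge0$ for all $k\le n$.
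\end{quote}
We argue by induction on $k\ge1$. The $\sigma_j$ with $j<k$ are nonnegative, as is $\nu$.
So (\ref{eq:rec}) gives $c_k-\chi^2g'(c_k)\ge c_{k+2}-\chi^2g'(c_{k+2})$. If $\Delta_k<0$,
then $0\le c_k<c_{k+2}\le d$, and this contradicts the strict monotonicity of
$x-\chi^2g'(x)$ on $[0,d]$.

Suppose now that $\bar a\in\{0,a_-\}$, so that $\psi(\bar a)>0$. We show by induction that
$c_k+c_{k+1}\ge2y_0$ for all $k\ge1$. This holds for $k=1$. Assume it for $1\le k\le n$.
Since $2y_0\ge1$, we have $c_k\ge0$ for $k\le n+1$, and $(*)$ applies. By (\ref{eq:mom}),
$\Delta_n\le\Delta_0=\chi$ and $c_{n+1}\le d$. Therefore
$c_{n+2}\ge2y_0-c_{n+1}-\chi\ge0$, and $\sigma_k\ge0$ for all $k\le n$. For $0\le z\le1$
define
\[
y_o=q-\sum_{k\le n,\ k\ {\rm odd}}\Delta_kz^k,\qquad
y_e=d-\sum_{2\le k\le n,\ k\ {\rm even}}\Delta_kz^k,\qquad y=\frac{y_o+y_e}2 .
\]
Then $B=\sum_{k=0}^n\Delta_kz^k$ equals $1+q-2y$. Multiplying (\ref{eq:rec}) by powers of
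$z$ and summing gives $B/\chi\le1+B\sum_{k=1}^n\sigma_kz^k$.

The sum of $z^k[g'(c_k)-g'(c_{k+2})]$ over odd $k\le n$ is an integral of $g''$ over
$[0,q]$, with a weight between $0$ and $1$ of total mass $q-y_o$. Since $g''$ increases,
this sum is at most $g'(q)-g'(y_o)$. Likewise the even terms give at most
$g'(d)-g'(y_e)$. By (\ref{eq:dnu}) and the convexity of $g'$,
\[
\frac1{1+q-2y}\ \ge\ \psi(\bar a)+g'(y_o)+g'(y_e)\ \ge\ \psi(\bar a)+2g'(y).
\]
Thus $\psi(y)>0$ for every $z$, and $y$ never takes the value $y_0$. It is continuous in
$z$ and starts at $(q+d)/2\ge y_0$. So at $z=1$ we have $c_{n+1}+c_{n+2}=2y>2y_0$, which
completes the induction. It follows that $\bar a\ge y_0$, a contradiction.

Hence $\bar a=a\ge1/2$. Since $c_n\to a$, the measure $\pi$ has an atom of mass $a$ at $1$
and none at $-1$. So $|c_n-a|\le d-a$ for $n\ge2$, and $c_n\ge2a-d\ge0$. By $(*)$ all
$\Delta_n$ are nonnegative, and in particular $a\le c_1=q$. Consequently $R(q)\le1$, which
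means $q\ge\qe$.

Equations (\ref{eq:dnu}) now determine $d$ and $\nu$ as in (ii). The limit does not depend
on the sequence of times, and (i) follows. Equality in (\ref{eq:key}), together with
(\ref{eq:Ex}), gives
\[
\lim_{n\to\infty}\lim_{t\to\infty}\sum_{s=1}^{t-n}[g(C(t,s))-g(D(t,s))]
=\cA(a)-\Gamma g'(a)=Xg(a),
\]
where we used $\cA(a)=\frac2p\,a\,\Gamma h(a)^2=\frac{2(p-1)}p\,\Gamma g'(a)$. This is
(iv). Adding the telescoping terms $g(1)+g(q)-2g(a)$ gives $e_\infty$.

\subsection{Loss of memory}

Equality in (\ref{eq:key}) means that $\cA(|x|^2)-\cE(x)\to0$ for $x=P_{t-n}S_t$, when
$t\to\infty$ and then $n\to\infty$. By Lemma \ref{lem:alg}, $\cD_u(S_t)\to0$ for every
fixed $u$. Fix $s$, and put $x=P_sS_t$ and $\cD=\sum_{u\le s}\cD_u(x)$, so that $\cD\to0$.

Let $\Pi_n$ be the restriction to diagrams of depth at most $n$, where a single leaf has
depth zero and $\Pi_{-1}=0$. Then $|\Pi_n\eta(x)|^2=g'(|\Pi_{n-1}x|^2)$. The diagrams with
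$Q(\theta(\omega))<\epsilon$ contribute at most $\epsilon$ to $|x|^2$. On the others
$h_\omega\ge h(\epsilon)$. Therefore
\[
|\Pi_nx|\le\sqrt\epsilon+\frac{\sqrt{g'(|\Pi_{n-1}x|^2)}}{h(\epsilon)}
+\sqrt{\frac{\cD}{h(\epsilon)}} .
\]
Let $t\to\infty$ and then $\epsilon\to0$. By induction, $|\Pi_nx|\to0$ for every $n$.
Since $|x|\le1$, $x$ tends weakly to zero in $\cH$. Its products with the fixed vectors
$S_s$ and $\xi_s$ are $C(t,s)$ and $\Delta(t,s)$. This proves (iii) and completes the proof
of Theorem \ref{thm:main}.

\subsection{Dependence on the step}

We prove Corollary \ref{cor}. For $q=\qe$ we have $a=q$, and the claims follow by
substitution. For $q>\qe$ we have $R(q)<1$, so $a<q$. The function $\psi$ increases
strictly on $[a,q]$, which gives $\nu>0$. Next,
\[
-\beta e_\infty=g(1)+g(q)-2g(a)+\cA(a)-(1+q-2a)\,g'(a).
\]
The partial derivative of the right side in $a$ is $h(a)-\Gamma h(a)^2=0$. Hence
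\[
-\beta\,\frac{\de e_\infty}{\de q}=g'(q)-g'(a)>0,
\]
and $e_\infty<E_{th}$. Finally, (\ref{eq:plateau}) reads $\beta_L^2f''(a)(1-a)^2=1$, while
$\beta\Gamma=\beta_L(1-a)$ and $\beta X=\beta_L(p-2)(1-a)/a$. These are the formulas of
\cite{CK93} at $\beta_L$.

\section{Short steps}\label{sec:short}

We prove Theorem \ref{thm:short}. Below, $K$ denotes constants that depend only on $p$,
and $\|\cdot\|$ is the Euclidean or operator norm.

\emph{Stability.} Since $m_t\cdot S_{t-1}=q_t$, we have $d_t\ge q_t^2$. Also
$1-\qe=1/h(\qe)\ge T/\sqrt{f''(1)}$. So $q_t^2>\qe$ for small $\kappa_p$, which gives (H2)
and $q>\qe$.

\emph{Self-averaging.} Let $\mathcal J$ be the convex set of tensors $J$ with injective
norm at most $K\sqrt N$. By a standard net argument it has probability at least
$1-e^{-N}$. On it, $\|\nabla H\|\le K\sqrt N$ and $\|\nabla^2H\|\le K$ throughout the ball
$|S|\le1$. On any slice, the Ricci curvature plus the Riemannian Hessian of $\beta H$ is
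then at least
\[
\frac{N-3}{N(1-q_t^2)}-K\beta\Big(1+\frac1{\sqrt{1-q_t^2}}\Big),
\]
which exceeds $1$ for small $\kappa_p$ and large $N$. By the Bakry--\'Emery criterion
\cite{BGL}, every $L$-Lipschitz function of one step has variance at most $L^2$. It
deviates from its mean by more than $r$ with probability at most $2e^{-r^2/2L^2}$.

Let $O$ be $L$-Lipschitz in finitely many configurations and in $J\in\mathcal J$. We claim
that its average over a configuration $S'$, drawn given $S$, is $K'L$-Lipschitz in the
remaining variables, with $K'$ depending only on $p$ and $\beta$. Move $S$ at unit speed
along a great circle by a rotation with generator $\Lambda$, so that
$\|\Lambda\|=N^{-1/2}$. Rotating $S'$ in the same way maps slice to slice. The derivative
of the average is the sum of a term bounded by $2L$ and of
$-\beta\,{\rm Cov}(O,\langle\nabla H(S'),\Lambda S'\rangle)$, where
$\langle\,,\rangle$ is the Euclidean product. The second argument is $K$-Lipschitz in
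$S'$, so the covariance is at most $KL$. A variation of $J$ of unit Euclidean norm changes
$H$ by a $K$-Lipschitz function, and the same bound applies. This proves the claim.

An overlap is $O(N^{-1/2})$-Lipschitz. We average over the nodes of a tree one at a time,
starting from the leaves. Each average changes the value by more than $\epsilon$ with
probability at most $2e^{-cN\epsilon^2}$. Here $c$ depends only on $p$, $\beta$ and the
number of nodes averaged. Continuing down to the root, and using concentration of the
uniform $S_0$ and of the Gaussian $J$, shows that overlaps concentrate around their means.
These converge along a subsequence, which is the first half of (H1). Stopping at $S_t$
gives the second half, with constants independent of $t$.

\emph{Absence of oscillations.} Inequality (\ref{eq:key}) was obtained from (H1) and (H2)
alone. Write $A_{ij}=x_i\cdot x_j$, where $x_0=x+v$ and $x_1=x-v$ lie in the unit disc of
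$\mathbb R^2$. Put $y=|x|^2$ and $\Gamma_+=1+q-2y$. Summing (\ref{eq:key}) over $i$ gives
${\rm tr}(G^{-1}A)+\Phi(x_0,x_1)\le0$, with
\[
\Phi(x_0,x_1)=(p-1)\sum_{i,j}(U_{ij}-x_i\cdot x_j)\,g'(x_i\cdot x_j)-p\sum_i\cA(|x_i|^2).
\]
The function $\Phi$ is symmetric in its two arguments. It is twice continuously
differentiable, with second derivatives bounded by $K\beta^2$. So
\[
\Phi(x_0,x_1)\ge\Phi(x,x)-K\beta^2|v|^2,\qquad \Phi(x,x)=2y\,[\Gamma_+h(y)^2-2h(y)] .
\]
In the basis $(1,\pm1)/\sqrt2$ the matrix $U$ is diagonal, and the diagonal entries of $A$
are $2y$ and $2|v|^2$. Since $G$ is positive definite, $\Gamma_+=G_{++}>0$ and
$(G^{-1})_{\pm\pm}\ge1/G_{\pm\pm}$. Hence
\[
{\rm tr}(G^{-1}A)={\rm tr}(G^{-1}U)-2\ge\frac{2y}{\Gamma_+}+\frac{2|v|^2}{1-q}.
\]
Altogether,
\[
\frac{2y}{\Gamma_+}\,[1-\Gamma_+h(y)]^2+\Big(\frac2{1-q}-K\beta^2\Big)|v|^2\le0 .
\]
For small $\kappa_p$ this forces $v=0$, so all entries of $A$ are equal. That was the only
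use of (H3) in Section \ref{sec:long}. The conclusions of Theorem \ref{thm:main} follow,
and (H3) is itself a consequence of (i). This proves Theorem \ref{thm:short}.

\section{Conclusions}

We have obtained the long chain limit of the Boltzmann pseudodynamics in the pure spherical
$p$-spin model without postulating its form. The main findings are the following.
\begin{itemize}
\item The chain converges to a marginal state and breaks ergodicity weakly. Its plateau,
energy and multiplier are explicit functions of the step overlap.
\item Under (H1)--(H3), the choice $q=\qe$ made in \cite{FPRU} gives a vanishing multiplier
and the threshold energy. No other $q\ge q_d$ does.
\item A shorter step renormalizes the temperature of the slow sector, down to $T/2$ as
$q\to1$. A longer step, $q_d\le q<\qe$, is incompatible with the hypotheses.
\end{itemize}

These results have three limits. First, we verified the hypotheses only for
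$1-q_t\le\kappa_pT^2$, which does not include $q=\qe$. Near $\qe$, Theorem \ref{thm:main}
is conditional, as is the derivation in \cite{FPRU}, and the hypotheses can fail. For
instance, (\ref{eq:R}) and (\ref{eq:D}) give $d_1=q_1^2+\chi_1^2g'(d_1)$. At $T=T_d$ and
$q_1=\qe$, the only solution in $[\qe,1)$ is $d_1=\qe$, which violates (H2). This is why we
allowed an initial transient in $q_t$.

Second, the effective temperature is established in the integrated form (iv). We have not
proved that the fluctuation-dissipation plot converges to a straight line.

Third, the proof of marginality uses the homogeneity of $H$. Mixed models, whose aging is
known to be richer \cite{Lang,FFR}, and liquids remain open.

\end{document}
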